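\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of the Existence of Gap Solitons\\ in Almost Periodic One-Dimensional Media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Pankov's theorem that an almost periodic nonlinear Schr\"odinger equation on the line
has a nonzero, exponentially decaying solution when zero lies in a spectral gap. Iterating a single map produces a
Palais-Smale sequence whose steps tend to zero, and a cut-off estimate shows that a suitable limit of its shifts is a
nonzero solution. No Nehari manifold, gradient flow or splitting lemma is needed. The proof also covers
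nondifferentiable nonlinearities and coefficients that are merely recurrent.
\end{abstract}

\section{Introduction}\label{s1}

This paper deals with localized solutions of the equation
$$
-u''+V(x)u=\pm f(x,u)\,,\quad x\in\mathbb{R}\,,
$$
where $f$ is superlinear, $V$ and $f$ are almost periodic in $x$, and $0$ lies outside the spectrum of the linear
part. If there is spectrum on both sides of $0$, the energy functional $J$ is strongly indefinite, and the solutions
are known as gap solitons.

For periodic coefficients one obtains a solution by shifting a Palais-Smale sequence and passing to a weak limit (see,
{\em e.g.}, \cite{bjs, pa-mil}). For almost periodic coefficients such a limit may solve a different equation. Serra,
Tarallo and Terracini \cite{stt} overcame this for a positive definite linear part. They used Palais-Smale sequences
with $\|u_{n+1}-u_n\|\to0$, which go back to Coti Zelati, Ekeland and S\'er\'e \cite{ces}. Their principle is that
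such a sequence cannot escape along the line without crossing places where the coefficients nearly repeat themselves.
Definite problems with recurrent coefficients were studied in \cite{mnt, sp}.

The indefinite case is due to Pankov \cite{pa}, whose proof is the only one we know of. It shows that the generalized
Nehari manifold is of class $C^{1,1}$ with uniform charts, runs a gradient flow on it, and compares constrained and
free Palais-Smale sequences. It then proves that all limit equations have the same ground level $m$, describes the
Palais-Smale sequences below $2m$, and follows the position of their single bump.

\vspace{1ex}

We keep the principle of \cite{stt} and replace all of these steps by two short arguments.

The first constructs the sequence. We maximize $J$ in the negative directions and take gradient steps of size one in
the positive directions. By convexity of the nonlinear term,
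$$
\|\nabla J(u_n)\|^2\leq\|u_{n+1}-u_n\|^2\leq 2\,\bigl(J(u_n)-J(u_{n+1})\bigr)\,.
$$
An orbit that starts on the boundary of the basin of attraction of $0$ has nonnegative energy, so it is a sequence of
the required kind.

The second passes to the limit without any analysis of bumps or energy levels. If no nonzero solution arises, then
$u_n$ tends to zero on bounded sets, and also uniformly near the points where the coefficients return. For large $n$,
the maximum of $|u_n|$ between two such points cannot lie in a certain interval $[\delta,2\delta]$. Small steps cannot
jump over this interval, which leads to a contradiction. The estimate behind this argument also gives the exponential
decay.

Several ingredients are borrowed. Maximizing in the negative directions is the saddle point reduction \cite{am}, which
Buffoni, Jeanjean and Stuart \cite{bjs} used for problems in a spectral gap. The iteration is an instance of the
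concave-convex procedure from optimization \cite{yr}. Boundaries of basins of attraction are a known source of
Palais-Smale sequences; see, {\em e.g.}, \cite{bt} for flows. The decay proof uses weights in the manner of Combes and
Thomas \cite{ct}. We prove everything we need, apart from textbook functional analysis.

\vspace{1ex}

Sections~\ref{s2} and \ref{s3} fix the notation and state the theorem. Section~\ref{s4} introduces the functional and
the cut-off estimate. The sequence is constructed in Section~\ref{s5}, and the theorem is proved in Section~\ref{s6}.
Section~\ref{s7} records a consequence for layered optical media.

\section{Preliminaries}\label{s2}

All functions are real valued, and integrals without limits are over $\mathbb{R}$. We write $\|\cdot\|_p$ for the norm
of $L^p(\mathbb{R})$ and $\|u\|_{H^1}^2=\|u\|_2^2+\|u'\|_2^2$. Functions in $H^1=H^1(\mathbb{R})$ are continuous, tend
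to zero at infinity and satisfy $\|u\|_\infty\leq\|u\|_{H^1}$. Weak convergence in $H^1$ implies locally uniform
convergence.

Let $T_z$ be the shift $(T_zu)(x)=u(x+z)$. For a function $V(x)$ and a Carath\'eodory function $g(x,u)$ put
$$
\|V\|_{BS}=\sup_{t\in\mathbb{R}}\int_t^{t+1}|V|\,dx\,,\qquad
\|g\|_R=\Bigl\|\sup_{|u|\leq R}|g(\cdot,u)|\Bigr\|_{BS}\,.
$$
One calls $V$ {\em Stepanov almost periodic} if $\|V\|_{BS}<\infty$ and every sequence of shifts of $V$ has a
subsequence converging in this norm. {\em Strict Stepanov almost periodicity} of $g$ is defined in the same way, with
shifts in $x$ and the family of seminorms $\|\cdot\|_R$, $R>0$.

Let $\|V\|_{BS}<\infty$. On a unit interval $I$ we have $\max_Iu^2\leq\int_I(u^2+2|uu'|)\,dx$. Summing over such
intervals gives $\int|V|u^2\,dx\leq\frac12\|u'\|_2^2+C\|u\|_2^2$. Hence the form
$$
(Lu,v)=\int(u'v'+Vuv)\,dx\,,\quad u,v\in H^1\,,
$$
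is such that $(Lu,u)+c\|u\|_2^2$ is comparable to $\|u\|_{H^1}^2$ for large $c$. It therefore defines a self-adjoint
operator $L=-d^2/dx^2+V$ in $L^2(\mathbb{R})$ with form domain $H^1$, bounded below and unbounded above.

Suppose that $0$ is not in the spectrum $\sigma(L)$. Then $|\lambda|$ and $\lambda+c$ are comparable on $\sigma(L)$.
By the spectral theorem,
$$
\|u\|=\bigl\|\,|L|^{1/2}u\bigr\|_2
$$
is an equivalent Hilbert norm on $H^1$. Gradients and orthogonality will refer to its inner product
$\langle\cdot,\cdot\rangle$. Given $\chi=\pm1$, let $P^+$ and $P^-$ be the spectral projectors of $\chi L$ for the
positive and negative half-lines. They give an orthogonal splitting $H^1=E^+\oplus E^-$. With $u^\pm=P^\pm u$,
\begin{equation}\label{form}
\chi(Lu,v)=\langle u^+-u^-,v\rangle\,,\qquad \|u^+-u^-\|=\|u\|\,.
\end{equation}

\section{Statement of Problem and Main Result}\label{s3}

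We study weak solutions $u\in H^1$ of
\begin{equation}\label{eq}
-u''+V(x)u=\chi f(x,u)\,,\quad \chi=\pm1\,.
\end{equation}
Put $F(x,u)=\int_0^uf(x,s)\,ds$. The hypotheses of \cite{pa} are listed below. Pointwise conditions are always
understood for almost every $x$.

\begin{description}
\item[$(i)$] {\em $V$ is Stepanov almost periodic and $0\notin\sigma(L)$. If $\chi=-1$, then $\sigma(L)$ meets
$(-\infty,0)$.}
\item[$(ii)$] {\em $f(x,\cdot)\in C^1(\mathbb{R})$, each of $F$, $f$, $f_u$ is strictly Stepanov almost periodic, and
$\mathrm{ess\,inf}\,F(\cdot,u)>0$ for $u\neq0$.}
\item[$(iii)$] {\em $f(x,0)=f_u(x,0)=0$, and on each interval $[-R,R]$ the function $f_u(x,\cdot)$ has a Lipschitz
constant $\mu(R)$ independent of $x$.}
\item[$(iv)$] {\em For some $\theta\in(0,1)$, we have $0<f(x,u)u\leq\theta f_u(x,u)u^2$ whenever $u\neq0$.}
\end{description}

\begin{theorem}[{\cite[Theorem 3.1]{pa}}]\label{main}
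If $(i)$--$(iv)$ hold, then (\ref{eq}) has a solution $u\in H^1\cap C^1(\mathbb{R})$, $u\neq0$, such that
\begin{equation}\label{decay}
|u(x)|+|u'(x)|\leq\alpha e^{-\beta|x|}\,,\quad x\in\mathbb{R}\,,
\end{equation}
for some $\alpha,\beta>0$.
\end{theorem}

By $(i)$, $E^+\neq\{0\}$ for either sign of $\chi$, so the two signs can be treated together. Call a sequence of real
numbers $y_n$ {\em returning} if, for every $R>0$,
$$
|T_{y_n}V-V|+\sup_{|u|\leq R}|f(\cdot+y_n,u)-f(\cdot,u)|\to0\quad\mbox{in }L^1_{\rm loc}(\mathbb{R})\,.
$$

\begin{lemma}\label{hyp}
Assumptions $(i)$--$(iv)$ imply the following.

$(a)$ $f(x,\cdot)$ is continuous and nondecreasing, and there is $q>2$ such that $0<qF(x,u)\leq f(x,u)u$ for $u\neq0$.

$(b)$ $|f(x,u)|\leq\nu(R)|u|$ for $|u|\leq R$, where $\nu(R)<\infty$ and $\nu(R)\to0$ as $R\to0$.

$(c)$ There are returning sequences $a_k\to-\infty$ and $b_k\to+\infty$, with $a_k<0<b_k$.
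\end{lemma}

{\em Proof\/}. By $(iv)$, $f$ has the sign of $u$ and $f_u\geq0$. With $q=1+1/\theta$, it also gives
$u\,\partial_u(fu-qF)\geq0$. This proves $(a)$. By $(iii)$, we may take $\nu(R)=R\,\mu(\max\{R,1\})$ in $(b)$.

For $(c)$, choose a subsequence $t_k$ of $1,4,9,\dots$ along which the shifts of both $V$ and $f$ converge. Put
$b_k=-a_k=t_{k+1}-t_k\to\infty$. Then
$$
\|T_{\pm b_k}V-V\|_{BS}=\|T_{t_{k+1}}V-T_{t_k}V\|_{BS}\to0\,,
$$
and likewise $\|T_{\pm b_k}f-f\|_R\to0$.
\hfill$\Box$

\begin{remark}\label{general}
From now on we use only $(a)$--$(c)$ and the facts that $\|V\|_{BS}<\infty$, $0\notin\sigma(L)$ and $E^+\neq\{0\}$.
So the theorem holds under these weaker hypotheses, for any Carath\'eodory function $f$. For example, they allow
$f=|u|^{p-2}u$ for all $p>2$, while $(iii)$ requires $p\geq3$.
\end{remark}

\section{Variational Formulation}\label{s4}

By $(b)$ and dominated convergence, the map $u\mapsto f(\cdot,u)$ is continuous from $H^1$ to $L^2(\mathbb{R})$. Thus
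$\Phi(u)=\int F(x,u)\,dx$ is a $C^1$ functional on $H^1$, whose gradient $N$ is given by
$\langle N(u),v\rangle=\int f(x,u)v\,dx$. By $(a)$, $\Phi$ is nonnegative and convex. By $(b)$, it is bounded on
bounded sets, and $\|N(u)\|=o(\|u\|)$ as $u\to0$. In view of (\ref{form}), the solutions of (\ref{eq}) are the
critical points of
$$
J(u)=\tfrac12\|u^+\|^2-\tfrac12\|u^-\|^2-\Phi(u)\,,\qquad \nabla J(u)=u^+-u^--N(u)\,.
$$

\begin{lemma}\label{cut}
There is $K>0$ such that
$$
\|\eta u\|_{H^1}\leq K\bigl(\|\nabla J(u)\|+\|\eta f(\cdot,u)\|_2+\|\eta'u\|_2+\|\eta''u\|_2\bigr)
$$
for all $u\in H^1$ and all $\eta\in C^2(\mathbb{R})$ with $|\eta|,|\eta'|,|\eta''|\leq1$.
\end{lemma}

{\em Proof\/}. For $\varphi\in H^1$ we have $(L(\eta u),\varphi)=(Lu,\eta\varphi)+\int\eta'(u\varphi'-u'\varphi)\,dx$.
Integrating the last term by parts, we get
$$
\chi(L(\eta u),\varphi)=\langle\nabla J(u),\eta\varphi\rangle+\int\eta f(x,u)\varphi\,dx
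+\chi\int(2\eta'u\varphi'+\eta''u\varphi)\,dx\,.
$$
Take $\varphi=(\eta u)^+-(\eta u)^-$. By (\ref{form}), the left side equals $\|\eta u\|\,\|\varphi\|$. The claim
follows from the Cauchy-Schwarz inequality, the bound $\|\eta\varphi\|_{H^1}\leq2\|\varphi\|_{H^1}$ and the
equivalence of the norms.
\hfill$\Box$

\begin{lemma}\label{limit}
Let $u_n$ be bounded in $H^1$ with $\nabla J(u_n)\to0$, and let $y_n$ be returning. Then a subsequence of
$T_{y_n}u_n$ converges locally uniformly to a solution $v\in H^1$ of (\ref{eq}).
\end{lemma}

{\em Proof\/}. Along a subsequence, $v_n=T_{y_n}u_n$ converges to some $v$ weakly in $H^1$, hence locally uniformly.
For $\varphi\in C_0^\infty(\mathbb{R})$,
$$
\int\bigl(v_n'\varphi'+(T_{y_n}V)v_n\varphi-\chi f(x+y_n,v_n)\varphi\bigr)\,dx
=\chi\langle\nabla J(u_n),T_{-y_n}\varphi\rangle\to0\,.
$$
Since $y_n$ is returning and the $v_n$ are uniformly bounded, $(T_{y_n}V)v_n\to Vv$ and
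$f(\cdot+y_n,v_n)\to f(\cdot,v)$ in $L^1_{\rm loc}(\mathbb{R})$. So $v$ solves (\ref{eq}).
\hfill$\Box$

\section{Palais-Smale Sequences}\label{s5}

We first eliminate the negative directions.

\begin{lemma}\label{red}
There is a continuous map $h:E^+\to E^-$ such that $\|h(w)\|\leq\|N(w)\|$ and the point $\hat w=w+h(w)$ satisfies
$\nabla J(\hat w)\in E^+$. Moreover, $J(\hat w)<0$ for some $w\in E^+$.
\end{lemma}

{\em Proof\/}. The functional $v\mapsto\frac12\|v\|^2+\Phi(w+v)$ on $E^-$ is continuous, strictly convex and coercive.
Let $h(w)$ be its minimum point. Its gradient
$$
G_w(v)=v+P^-N(w+v)=-P^-\nabla J(w+v)
$$
vanishes at $h(w)$, so $\nabla J(\hat w)\in E^+$. By convexity of $\Phi$,
$\langle G_w(v)-G_w(h(w)),v-h(w)\rangle\geq\|v-h(w)\|^2$. Hence
$$
\|v-h(w)\|\leq\|G_w(v)\|\,,\quad v\in E^-\,.
$$
Taking $v=0$ gives the bound on $h$. Taking $v=h(w_0)$ and letting $w\to w_0$ gives continuity at $w_0$.

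Suppose that $J(\hat w)\geq0$ for all $w$. Fix $e\in E^+$ with $\|e\|=1$ and put $v_n=h(ne)/n$. For $w=ne$ the
supposition reads
$$
\tfrac12\|v_n\|^2+\int n^{-2}F\bigl(x,n(e+v_n)\bigr)\,dx\leq\tfrac12\,.
$$
Thus a subsequence of $v_n$ converges weakly, hence pointwise, to some $v\in E^-$, and $e+v\neq0$. By $(a)$,
$F(x,u)\geq F(x,\pm1)|u|^q$ for $\pm u\geq1$. So the integrand tends to $+\infty$ almost everywhere on the set where
$e+v$ does not vanish. This contradicts Fatou's lemma.
\hfill$\Box$

\begin{prop}\label{ps}
There is a bounded sequence $u_n$ in $H^1$ such that
$$
\inf_n\|u_n\|>0\,,\qquad\nabla J(u_n)\to0\,,\qquad\|u_{n+1}-u_n\|\to0\,.
$$
\end{prop}

{\em Proof\/}. {\bf Step 1: descent.} Define a continuous map $S:E^+\to E^+$ by
$$
S(w)=w-\nabla J(\hat w)=P^+N(\hat w)\,.
$$
Given $w_0\in E^+$, put $w_n=S^n(w_0)$, $u_n=\hat w_n$ and $d_n=u_{n+1}-u_n$. Then $\nabla J(u_n)=-d_n^+$. Since the
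convex functional $\Phi$ lies above its tangent at $u_n$,
\begin{equation}\label{descent}
J(u_{n+1})-J(u_n)\leq\langle\nabla J(u_n),d_n\rangle+\tfrac12\|d_n^+\|^2-\tfrac12\|d_n^-\|^2=-\tfrac12\|d_n\|^2\,.
\end{equation}

{\bf Step 2: the starting point.} We have $\|\hat w\|\leq\|w\|+\|N(w)\|$ and $\|N(u)\|=o(\|u\|)$. So there is
$\rho>0$ such that $\|S(w)\|\leq\frac12\|w\|$ for $\|w\|<\rho$. The set
$$
B=\{w\in E^+:\ S^n(w)\to0\}=\bigcup_{n\geq0}\{w\in E^+:\ \|S^n(w)\|<\rho\}
$$
is therefore open and contains $0$. Along an orbit in $B$ the energy $J(u_n)$ decreases to $J(0)=0$, by
(\ref{descent}). Hence $J(\hat w)\geq0$ for all $w$ in $B$, and thus in its closure $\overline B$. By
Lemma~\ref{red}, $B\neq E^+$. As $E^+$ is connected, we can choose $w_0\in\overline B\setminus B$.

Since $w_0\notin B$, we have $\|u_n\|\geq\|w_n\|\geq\rho$ for all $n$. Since $S(\overline B)\subset\overline B$, we
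have $J(u_n)\geq0$ for all $n$. Now (\ref{descent}) gives $\sum\|d_n\|^2\leq2J(u_0)$. So $d_n\to0$ and
$\nabla J(u_n)=-d_n^+\to0$.

{\bf Step 3: boundedness.} Let $A_n=\langle N(u_n),u_n\rangle$. By $(a)$,
$$
\Bigl(\frac12-\frac1q\Bigr)A_n\leq J(u_n)-\frac12\langle\nabla J(u_n),u_n\rangle\leq J(u_0)+o(1)\|u_n\|\,.
$$
By convexity, $\langle N(u_n),\varphi-u_n\rangle\leq\Phi(\varphi)-\Phi(u_n)\leq\Phi(\varphi)$. Taking the supremum
over $\|\varphi\|\leq1$ gives $\|N(u_n)\|\leq A_n+C$. Therefore
$$
\|u_n\|=\|u_n^+-u_n^-\|\leq\|\nabla J(u_n)\|+\|N(u_n)\|\leq C'+o(1)\|u_n\|\,,
$$
and $u_n$ is bounded.
\hfill$\Box$

\section{Proof of Main Result}\label{s6}

We prove the decay first and the existence second. Together they give Theorem~\ref{main}.

\begin{prop}\label{pdecay}
Every solution $u\in H^1$ of (\ref{eq}) belongs to $C^1(\mathbb{R})$ and satisfies (\ref{decay}).
\end{prop}

{\em Proof\/}. Fix $\beta\in(0,1]$ with $3K\beta\leq\frac12$. As $u$ vanishes at infinity, $(b)$ provides $r>0$ such
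that $|f(x,u(x))|\leq\beta|u(x)|$ for $|x|\geq r$. Given $y\in\mathbb{R}$, let $\eta(x)=1/\cosh(\beta(x-y))$. Then
$|\eta'|,|\eta''|\leq\beta\eta$, and $\eta\leq2e^{\beta(r-|y|)}$ on $[-r,r]$. Lemma~\ref{cut} yields
$$
\|\eta u\|_{H^1}\leq3K\beta\|\eta u\|_2+2Ke^{\beta(r-|y|)}\|f(\cdot,u)\|_2\,.
$$
Absorbing the first term on the right, we get $|u(y)|\leq\|\eta u\|_{H^1}\leq Ce^{-\beta|y|}$.

Next, $u''=Vu-\chi f(\cdot,u)$ is locally integrable, so $u\in C^1(\mathbb{R})$. By the mean value theorem, $(b)$ and
the finiteness of $\|V\|_{BS}$,
$$
|u'(y)|\leq|u(y+1)-u(y)|+\int_y^{y+1}|u''|\,dx\leq C\max_{[y,y+1]}|u|\,.
$$
This gives (\ref{decay}).
\hfill$\Box$

\begin{prop}\label{pexist}
Equation (\ref{eq}) has a nonzero solution in $H^1$.
\end{prop}

{\em Proof\/}. Suppose that it has none, and take $u_n$ from Proposition~\ref{ps}. Fix $\ell>0$ and a smooth function
$\zeta:[0,\infty)\to[0,1]$ such that $\zeta=1$ near $0$, $\zeta=0$ on $[\ell,\infty)$, and
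$|\zeta'|,|\zeta''|\leq1$. With $a_k$, $b_k$ from $(c)$, put
$$
W=\bigcup_k\bigl([a_k-\ell,a_k]\cup[b_k,b_k+\ell]\bigr)\,,\quad
\gamma_n=\sup_W|u_n|\,,\quad M_{n,k}=\max_{[a_k,b_k]}|u_n|\,.
$$

{\bf Step 1: smallness on $W$.} Lemma~\ref{limit} with $y_n=0$ applies to every subsequence of $u_n$. Hence
$u_n\to0$ locally uniformly. In particular,
\begin{equation}\label{loc}
\lim_{n\to\infty}M_{n,k}=0\quad\mbox{for each }k\,.
\end{equation}
We claim that $\gamma_n\to0$ as well. Otherwise, along a subsequence, $|u_n(x_n)|\geq\varepsilon>0$ at some points
$x_n\in W$, and necessarily $|x_n|\to\infty$. Choose $y_n$ among the $a_k$ and $b_k$ with $|x_n-y_n|\leq\ell$. Since
$|y_n|\to\infty$, the corresponding indices $k$ tend to infinity, so $y_n$ is returning. Lemma~\ref{limit} then gives
a solution $v$ with $\max_{[-\ell,\ell]}|v|\geq\varepsilon$, contrary to our supposition.

{\bf Step 2: a forbidden range of amplitudes.} Fix $\delta>0$ with $K\nu(2\delta)\leq\frac12$. If $\eta$ is as in
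Lemma~\ref{cut} and $|u_n|\leq2\delta$ on its support, then $(b)$ lets us absorb the nonlinear term:
\begin{equation}\label{small}
\|\eta u_n\|_{H^1}\leq2K\bigl(\|\nabla J(u_n)\|+\|\eta'u_n\|_2+\|\eta''u_n\|_2\bigr)\,.
\end{equation}
For $\eta=1$ this inequality fails for large $n$, because $\inf\|u_n\|>0$. Thus $\|u_n\|_\infty>2\delta$ for large
$n$. Choose $n_0$ such that, for all $n\geq n_0$,
$$
\|u_n\|_\infty>2\delta\,,\qquad\|u_{n+1}-u_n\|_\infty\leq\delta\,,\qquad\gamma_n\leq2\delta\,,
$$
$$
2K\bigl(\|\nabla J(u_n)\|+2\sqrt{2\ell}\,\gamma_n\bigr)<\delta\,.
$$
Now let $\eta(x)=\zeta\bigl(\mathrm{dist}(x,[a_k,b_k])\bigr)$. It equals $1$ on $[a_k,b_k]$, and the rest of its
support lies in two intervals of length $\ell$ contained in $W$. So $\|\eta'u_n\|_2$ and $\|\eta''u_n\|_2$ are at most
$\sqrt{2\ell}\,\gamma_n$, and (\ref{small}) shows that
\begin{equation}\label{gap}
M_{n,k}\leq2\delta\ \Longrightarrow\ M_{n,k}<\delta\qquad\mbox{for all }n\geq n_0\mbox{ and all }k\,.
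\end{equation}

{\bf Step 3: conclusion.} Fix $k$. By (\ref{loc}), $M_{n,k}<\delta$ for large $n$. If $n\geq n_0$ and
$M_{n+1,k}<\delta$, then $M_{n,k}\leq M_{n+1,k}+\delta<2\delta$, so $M_{n,k}<\delta$ by (\ref{gap}). Downward induction
on $n$ gives $M_{n_0,k}<\delta$. Since $n_0$ does not depend on $k$ and the intervals $[a_k,b_k]$ cover $\mathbb{R}$,
we obtain $\|u_{n_0}\|_\infty\leq\delta$. This contradicts the choice of $n_0$.
\hfill$\Box$

\section{An Application}\label{s7}

In the model of a Kerr medium considered in \cite{pa}, the profile of a gap soliton of frequency $\omega\neq0$ solves
$$
-u''-\omega^2\varepsilon(x)u=g(x)u^3\,.
$$
Here $\varepsilon$ and $|g|$ lie between positive constants, and $g$ has a fixed sign $\chi$. The frequency is called
prohibited if $0\notin\sigma(L)$ for $V=-\omega^2\varepsilon$. The nonlinearity $f=|g|u^3$ satisfies $(a)$ and $(b)$.
Testing the form of $L$ on $\varphi(x/n)$, with $0\neq\varphi\in C_0^\infty(\mathbb{R})$ and $n$ large, shows that $L$
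has negative spectrum. By Remark~\ref{general}, an exponentially decaying gap soliton exists at every prohibited
frequency as soon as $(c)$ holds.

This covers the Stepanov almost periodic crystals of \cite{pa}. It also covers any stack of homogeneous layers of unit
thickness, made of finitely many materials, in which each finite block of layers reappears arbitrarily far to the left
and to the right. The Fibonacci stack is an example. Distinct integer shifts of such a stack are uniformly separated
in the norm $\|\cdot\|_{BS}$, so it is Stepanov almost periodic only if it is periodic.

\end{document}
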